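\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A one-step descent approach to the null space property for full spark frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in compressed sensing with a dictionary $D$ is whether a sensing matrix $A$ can recover all sparse signals without recovering their coefficients. A theorem of Chen, Wang and Wang says that this cannot happen for $\ell^1$-synthesis when $D$ is of full spark: four null space conditions on $A$ and $D$ are then equivalent. In this note, we prove the theorem by a single descent step, which uses the dictionary null space property ($D$-NSP) once and the triangle inequality once. This gives the whole theorem over the reals, and the equivalence of three of the conditions over the complex numbers. The remaining complex assertion is false, as a $3\times4$ dictionary shows. The same example disproves the conjecture that $D$-NSP and its strong version agree in the complex case.
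\end{abstract}

\section{Introduction}
Compressed sensing seeks to reconstruct a signal $x_0\in\F^d$, where $\F=\R$ or $\C$, from measurements $y=Ax_0\in\F^m$ with $m<d$. A matrix $B$ has the \emph{null space property of order $k$ ($k$-NSP)} if
\[
\|v_T\|_1<\|v_{T^c}\|_1\quad\text{for all } v\in\ker B\setminus\{0\},\ |T|\le k.
\]
Here $v_T$ agrees with $v$ on the index set $T$ and vanishes elsewhere. This property holds exactly when $\ell^1$ minimization recovers every $k$-sparse vector from its image under $B$ \cite{GN03,FR13}.

Many signals have instead the form $x_0=Dz_0$, where $z_0$ is $k$-sparse and the dictionary $D$ is a $d\times n$ matrix with $n\ge d$. The $\ell^1$-synthesis method computes
\begin{equation}\label{eq:syn}
\hat z\in\arg\min_{z\in\F^n}\|z\|_1\quad\text{subject to } ADz=y,
\end{equation}
and returns $D\hat z$. Chen, Wang and Wang \cite{CWW13} introduced the $D$-NSP and showed that it characterizes the recovery of all such signals. It appears weaker than the NSP of $AD$, which characterizes the recovery of their coefficients. Their main theorem \cite[Theorem IV.5]{CWW13} asserts that these two conditions, and two others, are equivalent if $D$ is of \emph{full spark}, that is, if any $d$ of its columns are linearly independent.

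The proof is deferred in \cite{CWW13} to the longer paper \cite[Theorem 7.2]{CWW14}, and we know of no other. The later accounts \cite{MBKW,CKW24} quote the result from there. The theorem is stated over $\C$ in \cite{CWW13}, for both fields in \cite{CWW14}, and over $\R$ in \cite{CKW24}. As we will see, the field matters.

\subsection{Overview and main results}
Theorem \ref{thm:real} is the equivalence of the four conditions over $\R$. Its proof takes a minimizer of \eqref{eq:syn} other than $z_0$ and writes down a feasible vector of smaller norm. No auxiliary result is needed.

Over $\C$ the statement of \cite{CWW13} has to be corrected. Theorem \ref{thm:complex} proves, by the same step, that the three conditions other than $D$-NSP are equivalent and imply $D$-NSP. Proposition \ref{prop:ex} shows that the converse fails. Thus every implication in the theorem is proved or refuted, over each field.

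Two ingredients come from Chen, Wang and Wang. One is to improve a minimizer with the vector that $D$-NSP supplies, which they do in \cite[Theorem II.1]{CWW13} when $D\hat z\ne x_0$. The other is to perturb a vector of $\ker D$ within its support, as in \cite[Lemma IV.3]{CWW13}. The proof in \cite{CWW14}, which we describe from memory, also uses full spark to find such a perturbation. It applies $D$-NSP to two opposite perturbations and adds the results, so as to extend the $D$-NSP inequality to $\ker D\setminus\{0\}$. A separate lemma then turns the extended inequality into the NSP of $AD$.

Our simplification is to apply $D$-NSP to a \emph{part} of the error $\hat z-z_0$. A part can be chosen outside $\ker D$ even when the whole error lies in $\ker D$. The short argument for signal recovery then gives coefficient recovery directly, and both the extension step and the separate lemma become unnecessary.

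\section{A short proof of the equivalence for real dictionaries}\label{sec:real}
In this section, we recall the conditions of \cite{CWW13} and prove their equivalence over $\R$. Throughout, $A\in\F^{m\times d}$, $D\in\F^{d\times n}$ with $n\geq d$, and
\[
K=\ker(AD)\supseteq\ker D.
\]

\begin{definition}[$D$-NSP]
The matrix $A$ is $k$-$D$-NSP if, whenever $|T|\le k$, $v\in K$ and $Dv\neq0$, some $u\in\ker D$ satisfies
\begin{equation}\label{eq:dnsp}
\|v_T+u\|_1<\|v_{T^c}\|_1.
\end{equation}
\end{definition}

\begin{definition}[Strong $D$-NSP]
The matrix $A$ is $k$-$D$-SNSP if there is $c>0$ such that, whenever $|T|\le k$ and $v\in K$, some $u\in\ker D$ satisfies
\[
\|v_{T^c}\|_1-\|v_T+u\|_1\ge c\|Dv\|_2.
\]
\end{definition}

\begin{theorem}\label{thm:real}
Let $\F=\R$, let $D$ be of full spark, and let $\ker A\ne\{0\}$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $A$ is $k$-$D$-NSP;
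\item[(b)] $AD$ is $k$-NSP;
\item[(c)] $A$ is $k$-$D$-SNSP;
\item[(d)] whenever $|T|\le k$ and $v\in K\setminus\{0\}$, some $u\in\ker D$ satisfies \eqref{eq:dnsp}.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $z$ be supported in $T$, where $|T|\le k$, and let $h$ be any minimizer of $\|z+h\|_1$ over $K$. One exists because $K$ is finite dimensional. It suffices to show that $h=0$. Indeed, for $g\in K\setminus\{0\}$ and $z=-g_T$, this gives
\[
\|g_T\|_1=\|z\|_1<\|z+g\|_1=\|g_{T^c}\|_1.
\]

Suppose $h\ne0$. We choose $v\in K$ such that
\begin{equation}\label{eq:part}
Dv\neq0\quad\text{and each $v_i$ lies between $0$ and $h_i$},
\end{equation}
endpoints included. If $Dh\ne0$, take $v=h$. If $Dh=0$, the columns of $D$ indexed by $\supp h$ are dependent, so by full spark they span the whole space. Hence some $w$ supported in $\supp h$ has $Dw\in\ker A\setminus\{0\}$. Take $v=h/2+\epsilon w$ with $\epsilon>0$ small.

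Let $u\in\ker D$ be given by (a) for this $v$. Then
\begin{align}
\|z+h-v-u\|_1&\le\|z+h-v_{T^c}\|_1+\|v_T+u\|_1\label{eq:step}\\
&<\|z+h-v_{T^c}\|_1+\|v_{T^c}\|_1\notag\\
&=\|z+h\|_1,\notag
\end{align}
where the equality holds by \eqref{eq:part}, since $z$ vanishes on $T^c$. As $h-v-u\in K$, this contradicts the minimality of $h$.

The other implications are routine. Taking $u=0$ gives (b)$\Rightarrow$(d), and each of (c) and (d) implies (a) by definition. For (b)$\Rightarrow$(c) we use compactness, as in \cite[Proposition 6.1]{CWW14}. The continuous function $\min_{|T|\le k}(\|v_{T^c}\|_1-\|v_T\|_1)$ has a positive minimum $c_0$ on the Euclidean unit sphere of $K$. By homogeneity, (c) holds with $u=0$ and $c=c_0/\|D\|_{2\to2}$.
\end{proof}

\begin{remark}
The statement spells out two conventions of \cite{CWW13}. First, the measurements there are undersampled, so $\ker A\ne\{0\}$. This is needed: for injective $A$, condition (a) is vacuous, while (b) fails for the dictionary of Proposition \ref{prop:ex} with $k=1$. Second, (d) must exclude $v=0$ and restrict $u$ to $\ker D$, as the definition of $D$-NSP does.
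\end{remark}

\begin{remark}
Full spark was used only to ensure that the span of each dependent set of columns meets $\ker A\setminus\{0\}$. If $A$ has rank $r<d$, it is therefore enough that any $r+1$ columns of $D$ be independent. Such a span then has dimension at least $r+1$, while $\ker A$ has codimension $r$. The same weakening applies to Theorem \ref{thm:complex}.
\end{remark}

\section{A further study of the complex case}\label{sec:complex}
This section determines how much of the theorem holds over $\C$. The real field entered the proof above only in \eqref{eq:part}: a small complex perturbation of $h_i/2$ may leave the segment from $0$ to $h_i$.

\subsection{The relation between $D$-SNSP and NSP}
Leaving the segment costs only $O(\epsilon^2)$, whereas $D$-SNSP provides a gain of order $\epsilon$. This gives the following result.

\begin{theorem}\label{thm:complex}
Let $\F=\C$, let $D$ be of full spark, and let $\ker A\ne\{0\}$. Then (b), (c) and (d) are equivalent, and they imply (a).
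\end{theorem}

\begin{proof}
The routine implications are unchanged. Assume (c) or (d), and take $T$, $z$ and a minimizer $h$ as before. To obtain (b), we again show that $h=0$.

Inequality \eqref{eq:step} holds for all $v\in K$ and $u\in\ker D$, and its left side is at least $\|z+h\|_1$. Since $z$ vanishes on $T^c$, rearranging gives
\begin{equation}\label{eq:defect}
\|v_{T^c}\|_1-\|v_T+u\|_1\le\sum_{i\notin T}\bigl(|v_i|+|h_i-v_i|-|h_i|\bigr).
\end{equation}
For $v=h$ the right side is zero. So (d) forces $h=0$, and (c) forces $Dh=0$.

Suppose that (c) holds and $h\ne0$. Choose $w$ as before and put $v=h/2+\epsilon w$ with $\epsilon>0$. By (c) and \eqref{eq:defect},
\[
c\epsilon\|Dw\|_2\le\sum_{i\notin T}\Bigl(\bigl|\tfrac{h_i}{2}+\epsilon w_i\bigr|+\bigl|\tfrac{h_i}{2}-\epsilon w_i\bigr|-|h_i|\Bigr).
\]
Terms with $h_i=0$ vanish, because then $w_i=0$. Every other term is an even function of the real variable $\epsilon$, smooth near $0$ and equal to zero at $0$. The sum is therefore $O(\epsilon^2)$, which contradicts $Dw\ne0$.
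\end{proof}

\subsection{A dictionary that separates $D$-NSP from NSP}
The following example shows that (a) cannot be added to the equivalence in Theorem \ref{thm:complex}.

\begin{proposition}\label{prop:ex}
Let $\omega=e^{2\pi i/3}$ and
\[
D=\begin{bmatrix}1&0&0&1/3\\0&1&0&1/3\\0&0&1&1/3\end{bmatrix},\qquad
A=\begin{bmatrix}1&1&1\\1&\omega&\omega^2\end{bmatrix}.
\]
Over $\C$, the dictionary $D$ is of full spark and $A$ is $1$-$D$-NSP, but $AD$ is not $1$-NSP and $A$ is not $1$-$D$-SNSP.
\end{proposition}

\begin{proof}
The kernel of $D$ is spanned by $(1,1,1,-3)$. This vector has no zero entry, so $D$ is of full spark. It also violates the NSP inequality for $T=\{4\}$. Thus (b) fails, and so does (c) by Theorem \ref{thm:complex}.

The kernel of $A$ is spanned by $(1,\omega,\omega^2)$. Hence the vectors $v\in K$ with $Dv\ne0$ are
\[
v=(s+t,\ s+t\omega,\ s+t\omega^2,\ -3s),\qquad s,t\in\C,\ t\ne0.
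\]
Their entries sum to zero, so $|v_j|\le\sum_{i\ne j}|v_i|$ for each $j$. Equality would put all four entries on one real line in $\C$. This is impossible, since the first three are the vertices of an equilateral triangle. So \eqref{eq:dnsp} holds with $u=0$ whenever $|T|\le1$.
\end{proof}

In \cite[Theorem 5.5]{CWW14}, $D$-NSP and $D$-SNSP are shown to be equivalent over $\R$, and the same is conjectured over $\C$ just after that statement. Proposition \ref{prop:ex} disproves this conjecture. A related difference between the two fields is known for the uniqueness of an individual $\ell^1$ minimizer \cite[Remark 4.29]{FR13}.

\begin{remark}
The failure also occurs with unit norm columns and $k=2$. Let $a=\frac15(4,1,\dots,1)\in\C^{10}$ and $D=[I_{10},a]$, which is of full spark. Let $\ker A$ be spanned by $(0,\zeta,\dots,\zeta^9)$, where $\zeta=e^{2\pi i/9}$. Then $K$ consists of the vectors
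\[
v=(4s,\ s+t\zeta,\ \dots,\ s+t\zeta^9,\ -5s),
\]
and $Dv\ne0$ exactly when $t\ne0$. The choice $s=1$, $t=0$, $T=\{1,11\}$ violates (b).

For $t\ne0$, put $\lambda=\frac19\sum_{j=1}^9|s+t\zeta^j|$. Averaging the numbers $s+t\zeta^j$, which are not collinear, gives $|s|<\lambda$. Averaging $\zeta^{-j}(s+t\zeta^j)$ gives $|t|\le\lambda$. So for $|T|\le2$,
\begin{align*}
\|v_T\|_1&\le\max\{9|s|,\ 6|s|+\lambda,\ 2|s|+2\lambda\}\\
&<\tfrac92(|s|+\lambda)=\tfrac12\|v\|_1,
\end{align*}
and (a) holds with $u=0$.
\end{remark}

\begin{remark}
If $A$ and $D$ both have real entries, all four conditions remain equivalent for complex vectors. Replacing $u$ by its real part shows that (a) over $\C$ implies (a) over $\R$. Theorem \ref{thm:real} then gives (b) over $\R$. Finally, a real matrix is $k$-NSP over $\R$ if and only if it is $k$-NSP over $\C$, by a theorem of Foucart and Gribonval \cite{FG10}.
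\end{remark}

\end{document}
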